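# A SHORT PROOF OF THE ISOMORPHISM THEOREM FOR STRICTLY SIMPLE ALGEBRAS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Kearnes and Szendrei proved that nonisomorphic strictly simple algebras can generate the same variety only if they are strongly abelian. Their proof depends on the classification of term minimal strictly simple algebras. We give a short, self-contained proof which needs only an averaging argument and the singular value decomposition of a real matrix. The same argument yields their description of the projective strictly simple algebras.

## 1. INTRODUCTION

Let $\mathbf A$ be a finite algebra with more than one element. It is **strictly simple** if it is simple and each of its proper subalgebras has just one element. It is **strongly abelian** if
$$p(a,\bar c)=p(b,\bar d)\ \Longrightarrow\ p(a,\bar z)=p(b,\bar z)$$
for every polynomial $p$, all $a,b\in A$, and all tuples $\bar c,\bar d,\bar z$ from $A$.

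Kearnes and Szendrei [8] showed that a strictly simple algebra which is not strongly abelian is, up to isomorphism, the only strictly simple generator of its variety. They pass by a categorical equivalence to term minimal algebras and apply Szendrei's classification [10]. They then treat the affine case with commutator theory [3] and the unary case with tame congruence theory [5]. The closest earlier result, for generators of minimal locally finite varieties, is in [7]. The classification-free argument of [6] concerns the special class of nearly idempotent algebras.

In this paper we prove the theorem without the equivalence, the classification, or either of the two theories. We study a smallest nontrivial subalgebra $\mathbf C$ of a free algebra in the variety generated by $\mathbf A$. If $\mathbf C\not\cong\mathbf A$, then $\mathbf C$ has two homomorphisms onto $\mathbf A$ with different kernels. From these we obtain a pair of correlated random variables, and the largest nontrivial singular value of this pair forces $\mathbf A$ to be strongly abelian. Section 2 contains the tools and Section 3 the proof. In Section 4 we recover the projectivity theorem of [8].

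## 2. ADDITIVE FUNCTIONS

We write composition of functions as juxtaposition. A function $S^n\to\mathbb R$ is **additive** if it has the form $F_1(x_1)+\dots+F_n(x_n)$. Thus a binary function $F$ is additive exactly when $F(x,c)-F(x,d)$ is independent of $x$ for all $c,d\in S$. We begin with a standard consequence of simplicity.

**Lemma 2.1.** *Let $\varphi$ be a nonconstant function defined on a simple algebra $\mathbf A$. If $a\ne b$ in $A$, then $\varphi q(a)\neq\varphi q(b)$ for some unary polynomial $q$.*

*Proof.* The intersection of the kernels of the functions $\varphi q$ is an equivalence relation preserved by all unary polynomials, so it is a congruence. It is contained in $\ker\varphi\ne A^2$, so it is the equality relation. $\square$

The next lemma takes the place of the passage from type **1** to strong abelianness in [5].

**Lemma 2.2.** *Let $\mathbf A$ be a finite simple algebra, let $U\subseteq A$ have at least two elements, and let $\varphi\colon A\to\mathbb R$ be nonconstant. Assume that $\varphi p$ is additive on $U^2$ for every binary polynomial $p$. Then*

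(1) *there is a nonconstant $\psi\colon A\to\mathbb R$ such that $\psi p$ depends on at most one variable for every polynomial $p$, and*

(2) *$\mathbf A$ is strongly abelian.*

*Proof.* Fix $u\ne v$ in $U$. Suppose that $p$ is a binary polynomial and $\varphi p$ is not additive on $A^2$. Then some function $x\mapsto\varphi p(x,c)-\varphi p(x,d)$ is nonconstant. By Lemma 2.1 it takes different values at $q(u)$ and $q(v)$ for some unary polynomial $q$. This says that
$$y\mapsto \varphi p(q(u),y)-\varphi p(q(v),y)$$
takes different values at $c$ and $d$. By Lemma 2.1 again, it takes different values at $r(u)$ and $r(v)$ for some unary polynomial $r$. But then $\varphi p(q(x),r(y))$ is not additive on $U^2$, contrary to assumption.

So $\varphi p$ is additive on $A^2$ for all binary $p$. Hence, for a polynomial $p$ of any arity $n$, the change in $\varphi p$ caused by changing one variable is independent of each of the other variables. By changing the variables one at a time, starting from a fixed tuple, we see that $\varphi p$ is additive on $A^n$.

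Call the maximum of a function minus its minimum its **spread**. Among the finitely many nonconstant functions $\varphi q$, with $q$ a unary polynomial, choose one of least spread and call it $\psi$. For any polynomial $p$ we can write
$$\psi p(\bar x)=\psi_1(x_1)+\dots+\psi_n(x_n).$$
Fixing all variables except $x_i$ shows that $\psi_i$ differs by a constant from some $\varphi q$. So each nonconstant $\psi_i$ has spread at least that of $\psi$. But the spreads of the $\psi_i$ add up to the spread of $\psi p$, which is at most that of $\psi$. Thus at most one $\psi_i$ is nonconstant, which proves (1).

For (2), assume that $p(a,\bar c)=p(b,\bar d)$, and let $q$ be any unary polynomial. By (1), the function $\psi qp$ either does not depend on its first variable or depends on no other. In both cases $\psi qp(a,\bar z)=\psi qp(b,\bar z)$. Now Lemma 2.1 gives $p(a,\bar z)=p(b,\bar z)$. $\square$

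Our additive functions will come from probability. Let $(X,Y)$ be a pair of random variables with values in a finite set $U$, and let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent copies of this pair. Say that $s\colon U^n\to U$ **preserves** $(X,Y)$ if
$$\bigl(s(X_1,\dots,X_n),\,s(Y_1,\dots,Y_n)\bigr)$$
has the same distribution as $(X,Y)$.

The following lemma is the equality case of Witsenhausen's tensorization of maximal correlation [12], and its proof is the usual one. Related spectral arguments have been applied to colorings of graph powers in [1] and to polymorphisms in [2].

**Lemma 2.3.** *Assume that each of $X$ and $Y$ takes every value in $U$ with positive probability, and that*

(i) *$X$ and $Y$ are not independent, and*

(ii) *whenever $f,h\colon U\to\mathbb R$ satisfy $f(X)=h(Y)$ with probability $1$, the function $f$ is constant.*

*Then there is a nonconstant $f\colon U\to\mathbb R$ such that $fs$ is additive for every operation $s$ that preserves $(X,Y)$.*

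*Proof.* The distributions of $X$ and $Y$ define two inner products on $\mathbb R^U$, namely $\mathbb E[f(X)f'(X)]$ and $\mathbb E[h(Y)h'(Y)]$. Apply the singular value decomposition to the bilinear form $\mathbb E[f(X)h(Y)]$ on the two orthogonal complements of the constant functions. This gives bases $f_0=1,f_1,\dots,f_m$ and $h_0=1,h_1,\dots,h_m$ of $\mathbb R^U$, orthonormal for the respective inner products, such that
$$\mathbb E[f_i(X)h_j(Y)]=\lambda_i\delta_{ij},\qquad \lambda_0=1,\qquad \lambda_1\ge\dots\ge\lambda_m\ge0.$$
Put $\lambda=\lambda_1$. If $\lambda=0$, then $\mathbb E[f(X)h(Y)]=\mathbb E[f(X)]\,\mathbb E[h(Y)]$ for all $f$ and $h$, contrary to (i). Since $f_1$ is nonconstant, (ii) gives $2-2\lambda=\mathbb E[(f_1(X)-h_1(Y))^2]>0$. Thus $0<\lambda<1$. We show that $f=f_1$ has the required property.

Let $s$ be $n$-ary and preserve $(X,Y)$. For $I=(i_1,\dots,i_n)\in\{0,\dots,m\}^n$ put
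$$f_I(\bar x)=\prod_k f_{i_k}(x_k),\qquad h_I(\bar y)=\prod_k h_{i_k}(y_k),\qquad \lambda_I=\prod_k\lambda_{i_k}.$$
The $f_I$ and the $h_I$ are orthonormal bases for the distributions of $\bar X=(X_1,\dots,X_n)$ and $\bar Y=(Y_1,\dots,Y_n)$, and $\mathbb E[f_I(\bar X)h_J(\bar Y)]=\lambda_I\delta_{IJ}$. Expand
$$f_1s=\sum a_If_I,\qquad h_1s=\sum b_Ih_I.$$
Since $s$ preserves $(X,Y)$, the variables $f_1s(\bar X)$ and $h_1s(\bar Y)$ have mean $0$ and variance $1$, and their product has mean $\lambda$. So the coefficients at $I=0$ vanish, $\sum a_I^2=\sum b_I^2=1$, and
$$\lambda=\sum_{I\ne0}\lambda_Ia_Ib_I\ \le\ \sum_{I\ne0}\lambda_I\,\frac{a_I^2+b_I^2}{2}\ \le\ \lambda,$$
because $0\le\lambda_I\le\lambda$ for $I\neq0$. Equality forces $a_I=0$ whenever $\lambda_I<\lambda$. If $I$ has two or more nonzero entries, then $\lambda_I\le\lambda^2<\lambda$. Hence $f_1s$ is a sum of functions of one variable. $\square$

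## 3. STRICTLY SIMPLE ALGEBRAS AND THEIR POWERS

As in [8], we shall work on the range of an idempotent unary term whose range is smallest. The averaging step below is a relative of the count which shows that a retraction of a vertex-transitive graph onto its core has fibers of equal size (see [4]).

**Lemma 3.1.** *Let $\mathbf A$ be strictly simple. Let $\mathbf C$ be a finite nontrivial subalgebra of a power of $\mathbf A$, and assume that $\mathbf C$ has no nontrivial proper subalgebra. If $\mathbf C\not\cong\mathbf A$, then $\mathbf A$ is strongly abelian.*

*Proof.* Every nonconstant homomorphism $\mathbf C\to\mathbf A$ is onto. Choose a nonconstant coordinate projection $\pi\colon\mathbf C\to\mathbf A$. It is not injective, so another coordinate projection $\rho$ separates two elements which $\pi$ identifies. The kernels of $\pi$ and $\rho$ are distinct maximal congruences, so their join is $C^2$. Consequently:

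$(*)$ *A function on $C$ is constant if it is constant on every class of $\ker\pi$ and on every class of $\ker\rho$.*

Suppose that $\{c\}$ is a subuniverse of $\mathbf C$. Then the classes of $c$ modulo $\ker\pi$ and $\ker\rho$ are proper subuniverses, so both equal $\{c\}$. The characteristic function of $\{c\}$ now contradicts $(*)$. Thus $\mathbf C$ has no proper subalgebra at all. It follows that every element of $\mathbf C$ generates $\mathbf C$, and so every element of $\mathbf A$ generates $\mathbf A$. It also follows that the equalizer of $\pi$ and $\rho$ is empty, that is, $\pi(c)\ne\rho(c)$ for all $c\in C$.

Choose a unary term $e$ with $|e(C)|$ as small as possible. After replacing $e$ by a power of itself, we may assume that $e^2=e$ holds in $\mathbf C$, and hence in $\mathbf A$. Put
$$W=e(C),\qquad U=e(A)=\pi(W)=\rho(W).$$
For any unary term $g$ we have $eg(W)=ege(C)\subseteq W$, and equality holds by the choice of $e$. So the maps $eg|_W$ form a group $G$ of permutations of $W$. This group is transitive, because each element of $W$ generates $\mathbf C$.

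Let $t$ be an $n$-ary term and put $s=et$. We claim that *$s$ carries the uniform distribution on $W^n$ to the uniform distribution on $W$.* Choose $w\in W$ and $g_1,\dots,g_n\in G$ uniformly and independently. For each fixed $w$, the tuple $(g_1(w),\dots,g_n(w))$ is uniform on $W^n$, by transitivity. For each fixed $g_1,\dots,g_n$, the map $x\mapsto s(g_1(x),\dots,g_n(x))$ belongs to $G$, so its value at $w$ is uniform on $W$. Thus a uniformly distributed tuple has a uniformly distributed image, as claimed.

Now put $X=\pi(w)$ and $Y=\rho(w)$, with $w$ uniform on $W$. Since $\pi$ and $\rho$ are homomorphisms, the claim shows that $et|_U$ preserves $(X,Y)$ for every term $t$. Each of $X$ and $Y$ takes every value in $U$, yet $X\ne Y$ always, so they are not independent. If $f(X)=h(Y)$, then $fe\pi=he\rho$ on $C$. This function is constant by $(*)$, so $f$ is constant on $U$. Therefore Lemma 2.3 provides a nonconstant $f\colon U\to\mathbb R$ such that $fet$ is additive on $U^n$ for every $n$-ary term $t$.

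Put $\varphi=fe\colon A\to\mathbb R$ and fix $u\in U$. Since $u$ generates $\mathbf A$, every binary polynomial $p$ has the form $t(x,y,u)$ for a ternary term $t$. Hence $\varphi p(x,y)=fet(x,y,u)$ is additive on $U^2$. By Lemma 2.2, $\mathbf A$ is strongly abelian. $\square$

We can now prove Theorem 3.1 of [8].

**Theorem 3.2.** *If the strictly simple algebras $\mathbf A$ and $\mathbf B$ generate the same variety, then they are isomorphic or they are both strongly abelian.*

*Proof.* Let $\mathbf F$ be the free algebra on two generators in this variety. It is finite and nontrivial, and it embeds both in a power of $\mathbf A$ and in a power of $\mathbf B$. Let $\mathbf C$ be a nontrivial subalgebra of $\mathbf F$ of least size.

If $\mathbf C\cong\mathbf A$, then $\mathbf C$ is simple, so a nonconstant coordinate projection $\mathbf C\to\mathbf B$ is injective as well as onto. Hence $\mathbf A\cong\mathbf B$. The same conclusion follows if $\mathbf C\cong\mathbf B$. In the remaining case Lemma 3.1 applies to both $\mathbf A$ and $\mathbf B$. $\square$

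The answer given in [8] to Exercise 14.9 (3) of [5] follows as it does there. Finite simple algebras that generate the same variety have the same type [5, Theorem 14.8]. Those of type **2** are abelian but not strongly abelian, and finite simple abelian algebras are strictly simple [11]. So Theorem 3.2 yields:

**Corollary 3.3.** *A finite simple algebra of type **2** is isomorphic to every finite simple algebra that generates the same variety.*

## 4. PROJECTIVE ALGEBRAS

We call $\mathbf A$ **projective** if it is projective in the variety it generates, or equivalently, if it is a retract of a free algebra of that variety. For a unary term $e$ with $\mathbf A\models e^2=e$, let $e(\mathbf A)$ be the algebra on $e(A)$ whose operations are the restrictions of the term operations $et$. If $H$ is a group of permutations of a set $U$, we call the $H$-set $(U;H)$ **irregular** if some nonidentity member of $H$ has a fixed point.

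The next theorem is Corollary 4.4 of [8]. Our proof that irregularity prevents projectivity adapts the argument of [8, Lemma 4.3]. For the converse we use the proof of Lemma 3.1 instead of the structure theory of [9] and [10].

**Theorem 4.1.** *A strictly simple algebra $\mathbf A$ fails to be projective if and only if, for some idempotent unary term $e$, the algebra $e(\mathbf A)$ is term equivalent to an irregular $H$-set. In that case $e$ can be chosen so that $H$ is transitive.*

*Proof.* Assume that $\mathbf A$ is projective and that $e(\mathbf A)$ is term equivalent to $(U;H)$. Embed $\mathbf A$ in a free algebra and identify all the free generators. This gives a homomorphism $\sigma$ from $\mathbf A$ to the one-generated free algebra, which we regard as the algebra of unary term operations of $\mathbf A$. Let $g$ be a unary term whose restriction to $U$ belongs to $H$ and fixes some $u\in U$. Put $k=\sigma(u)$. From $e(u)=u=g(u)$ we get $ek=k=gk$. The first equation shows that $k|_U\in H$, so $k(U)=U$. The second then shows that $g$ is the identity on $U$. Thus $(U;H)$ is not irregular.

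Conversely, assume that $\mathbf A$ is not projective, and take $\mathbf F$ and $\mathbf C$ as in the proof of Theorem 3.2. Some coordinate projection $\mathbf F\to\mathbf A$ is nonconstant on $\mathbf C$. If $\mathbf C\cong\mathbf A$, then this projection restricts to an isomorphism on $\mathbf C$, making $\mathbf A$ a retract of $\mathbf F$. Hence $\mathbf C\not\cong\mathbf A$. We keep the notation from the proof of Lemma 3.1, and we let $\psi$ be the function supplied by Lemma 2.2 (1) at the end of that proof.

Let $H$ be the set of unary term operations of $e(\mathbf A)$. These are the maps induced by $G$ on $U=\pi(W)$, so $H$ is a transitive permutation group. Suppose that $(U;H)$ is not irregular. If $w,w'\in W$ and $\pi(w)=\pi(w')$, write $w'=eg(w)$. Then $eg$ fixes $\pi(w)$, so it is the identity on $U$, and $\rho(w')=eg\rho(w)=\rho(w)$. It follows that $\rho e=e\rho$ is constant on the classes of both $\ker\pi$ and $\ker\rho$. This contradicts $(*)$, since the range of $\rho e$ is $U$ and $|U|\geq2$. So $(U;H)$ is irregular.

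It remains to show that every term operation of $e(\mathbf A)$ has the form $g(x_i)$ with $g\in H$. By Lemma 2.1 there is a unary polynomial $q$ such that $\psi q$ is nonconstant on $U$. Put $\chi=\psi qe$. Then $\chi=\chi e$ is nonconstant on $U$, and $\chi p$ depends on at most one variable for every polynomial $p$.

The functions $\chi g$ with $g\in H$ separate the points of $U$. Indeed, let $a\ne b$ in $U$. Since $u$ generates $\mathbf A$, Lemma 2.1 gives a binary term $t$ with $\chi t(a,u)\ne\chi t(b,u)$. Then $\chi t$ does not depend on its second variable, so $g(x)=et(x,x)$ satisfies $\chi g(a)\neq\chi g(b)$.

Let $s$ be a term operation of $e(\mathbf A)$. After composing it with the inverse of $s(x,\dots,x)\in H$, we may assume that $s(x,\dots,x)=x$. For each $g\in H$ the function $\chi gs$ depends on at most one variable, so there is an index $i(g)$ such that
$$\chi gs(\bar x)=\chi g(x_{i(g)})\qquad\text{for all tuples }\bar x\text{ from }U.$$
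This index is unique, since $\chi g$ is nonconstant. Suppose that $i(g)\ne i(h)$ for some $g,h\in H$. In $s$, substitute $g^{-1}(x)$ for $x_{i(g)}$, substitute $h^{-1}(x)$ for $x_{i(h)}$, and substitute $x$ for all other variables. The result is some $k\in H$ with $\chi gk=\chi=\chi hk$ on $U$. As $k$ is a permutation, $\chi g=\chi h$, and therefore $i(g)=i(h)$ after all. So $i(g)$ has the same value $i$ for every $g$. Since the functions $\chi g$ separate points, $s(\bar x)=x_i$. $\square$
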